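\documentclass[reqno]{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A multiple $q$-integral transformation]
{A short proof of a multiple $q$-integral\\
transformation by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using Lagrange interpolation and a three-term recurrence, we give a short
proof of the multiple $q$-integral transformation of Rosengren and
Schlosser, which extends Bailey's nonterminating ${}_{10}\phi_9$
transformation to the root system $C_r$. No determinant evaluation is
needed, and Bailey's transformation is proved along the way instead of being
assumed. The only $q$-series identity required is the Andrews--Askey
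integral.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Many classical identities for basic hypergeometric series are special or
limit cases of Bailey's four-term transformation \cite{bailey} for
nonterminating ${}_{10}\phi_9$ series. The textbook proof of this formula
\cite[Ch.~2]{gr} comes at the end of a long chain of results, which includes
Jackson's summation, the terminating ${}_{10}\phi_9$ transformation, several
transformations of nonterminating ${}_8\phi_7$ series, and the two-term
${}_8\phi_7$ summation. It can also be reached by degenerating a
transformation of elliptic hypergeometric integrals, see van de Bult, Rains
and Stokman~\cite{brs}.

Rosengren and Schlosser \cite[Th.~3.1]{rs} found an extension of Bailey's
formula to the root system $C_r$, in the form of a transformation between
$r$-fold $q$-integrals; cf.\ also the survey \cite[Sec.~2.7]{survey}. Their
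proof, the only one known to us, follows the determinant method of Gustafson
and Krattenthaler~\cite{gk}. A determinant evaluation going back to
Krattenthaler~\cite{kratt} turns one side into a determinant of single
$q$-integrals, Bailey's formula is applied to each entry, and the determinant
evaluation is then used a second time.

In this paper, we prove the same result, Theorem~\ref{main} below, without
either of these two ingredients. After a suitable normalization, it says that
a function $\Phi_r$ does not change when one group of parameters is
multiplied by a number $\eps$ and the other group is divided by $\eps$.
Lagrange interpolation gives two recurrences for this function, and in both
the coefficients are visibly unchanged by the substitution. The first is a
three-term relation for $\Phi_1$. It forces every Taylor coefficient of the
difference of the two sides, in a scaling variable, to vanish. The second
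expresses $\Phi_r$ through $\Phi_1$ and $\Phi_{r-1}$. A reader who prefers to
quote Bailey's formula, as is done in \cite{rs}, needs only the second
recurrence.

Several of the ideas involved are not new. The symmetric choice of
parameters is standard, cf.\ \cite{brs}. Up to normalization, our three-term
relation is that of Gupta and Masson \cite[Th.~2.3]{gm}, who deduced it
\emph{from} Bailey's transformation. Our direct derivation is a $q$-integral
version of an argument of Rains and Spiridonov \cite{rsp}, who also proved
transformations of elliptic integrals by showing that both sides satisfy the
same difference equations. Chen, Hou and Mu \cite{chm} proved many
nonterminating identities, such as the ${}_8\phi_7$ transformations, by
comparing recurrences and limit values, and Guo and Zeng \cite{gz} obtained
the terminating ${}_{10}\phi_9$ transformation from a contiguous relation.
Finally, the device of absorbing the Vandermonde factor into shifts of the
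parameters is taken from \cite{rs}; our second recurrence plays the role of a
column expansion of their determinant. What we add is the scaling argument,
by which a single contiguous relation suffices for the nonterminating
transformation, and an induction on $r$ in which no determinant has to be
evaluated.

The plan of the paper is as follows. Section~\ref{secpre} contains notation
and the interpolation lemma. The case $r=1$ is settled in
Section~\ref{secone}, and the general case in Section~\ref{secmult}.

\section{Basic $q$-integrals and an interpolation lemma}\label{secpre}

We fix $q$ with $0<|q|<1$ and write, for $n$ a non-negative integer or
infinity,
\[
(x)_n=\prod_{j=0}^{n-1}(1-xq^j),\qquad
(x_1,\dots,x_m)_n=(x_1)_n\cdots(x_m)_n.
\]
We also use the abbreviations
\[
[x,y]=(x-y)(1-xy),\qquad \vartheta(x,y)=y\,(x/y,qy/x)_\infty,
\]
and note that
\begin{equation}\label{theta}
\vartheta(y,x)=-\vartheta(x,y),\qquad
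\vartheta(x,qy)=-\frac xy\,\vartheta(x,y).
\end{equation}

Jackson's $q$-integral is
\[
\int_x^yF(z)\,d_qz=(1-q)\sum_{n=0}^\infty
q^n\big(yF(yq^n)-xF(xq^n)\big),
\]
and multiple $q$-integrals are defined by iteration. All our integrands are
holomorphic at the origin in each variable. Hence, as long as no denominator
vanishes, the sums converge absolutely, and locally uniformly in the
parameters. By telescoping,
\begin{equation}\label{tele}
\int_x^y\frac{G(qz)-G(z)}{z}\,d_qz=0\qquad\text{if}\quad G(x)=G(y)=0.
\end{equation}
We will need the integral of Andrews and Askey \cite{aa}
(cf.\ \cite[Eq.~(2.10.20)]{gr}),
\begin{equation}\label{aagl}
\int_x^y\frac{(qz/x,qz/y)_\infty}{(\gamma z,\delta z)_\infty}\,d_qz
=(1-q)\,\vartheta(x,y)\,
\frac{(q,\gamma\delta xy)_\infty}
{(\gamma x,\gamma y,\delta x,\delta y)_\infty}.
\end{equation}

\begin{Remark}
Formula \eqref{aagl} is elementary. Denote its left-hand side by
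$K(\gamma)$. Then \eqref{tele} with
$G(z)=(z/x,z/y)_\infty/(\gamma z,\delta z)_\infty$ gives
\[
(1-\gamma\delta xy)K(q\gamma)=(1-\gamma x)(1-\gamma y)K(\gamma).
\]
Iterating this in $\gamma$, and then in $\delta$, we are left with the case
$\gamma=\delta=0$. There, Euler's two $q$-exponential series turn the
integral into
$(1-q)y\sum_{j\in\mathbb Z}q^{\binom j2}(-qy/x)^j$, which is summed by
Jacobi's triple product identity.
\end{Remark}

For quadruples $u=(u_0,u_1,u_2,u_3)$ and $v=(v_0,v_1,v_2,v_3)$ of non-zero
numbers, let
\[
w(z;u,v)=(1-z^2)\prod_{k=0}^3
\frac{(qz/u_k,qz/v_k)_\infty}{(u_kz,v_kz)_\infty}.
\]
Clearly,
\begin{equation}\label{shift}
\text{replacing $v_k$ by $qv_k$ multiplies $w$ by }\
(1-v_kz)(1-z/v_k)=\frac{[v_k,z]}{v_k}.
\end{equation}
For $k=0$ this factor vanishes at $z=v_0$, so an upper limit of integration
$v_0$ may be replaced by $qv_0$ at the same time.

Given $r$ quadruples $U=(u^{(1)},\dots,u^{(r)})$, we put
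$\Delta(z_1,\dots,z_r)=\prod_{i<j}[z_i,z_j]$ and
\begin{align*}
J_r(U;v)&=\int_{u_0^{(1)}}^{v_0}\dots\int_{u_0^{(r)}}^{v_0}
\Delta(z_1,\dots,z_r)\prod_{i=1}^rw(z_i;u^{(i)},v)\;d_qz_r\dots d_qz_1,\\
N_r(U;v)&=v_0^{\binom r2}\prod_{i=1}^r
\frac{\prod_{k=1}^3(u_0^{(i)}u_k^{(i)},\,q^{i-1}v_0v_k)_\infty}
{\vartheta(u_0^{(i)},v_0)},\\
\Phi_r(U;v)&=N_r(U;v)\,J_r(U;v).
\end{align*}
We call $(\eps,U,v)$ \emph{balanced} if
\begin{equation}\label{bal}
u_0^{(i)}u_1^{(i)}u_2^{(i)}u_3^{(i)}=q/\eps^2\quad(1\le i\le r),\qquad
v_0v_1v_2v_3=q^{2-r}\eps^2.
\end{equation}
Our goal is to show that in this case
\begin{equation}\label{goal}
\Phi_r(U;v)=\Phi_r(\eps U;v/\eps),
\end{equation}
where the scalars act on every entry. Note that the substitution
\[
\tau\colon(U,v)\mapsto(\eps U,v/\eps)
\]
fixes all products $u_j^{(i)}v_k$ and all quotients $v_j/v_k$.

A balanced point is called \emph{generic} if no non-trivial Laurent monomial
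in $q$, $\eps$ and the free parameters $u_k^{(i)}$, $v_k$ ($k\ge1$) equals
$1$. Generic points are dense, and none of the denominators below vanishes at
them. They remain generic under $\tau$ (with $\eps$ replaced by $1/\eps$) and
under multiplication of parameters by powers of $q$.

Both of our recurrences come from the following form of Lagrange's formula.

\begin{Lemma}\label{lag}
Let $P$ be a polynomial with $z^{2n}P(1/z)=P(z)$, and let $y_0,\dots,y_n$ be
non-zero numbers with $[y_i,y_j]\neq0$ for $i\ne j$. Then
\[
P(z)=\sum_{i=0}^nP(y_i)\prod_{j\ne i}\frac{[y_j,z]}{[y_j,y_i]}.
\]
\end{Lemma}

\begin{proof}
Since $[y,z]=yz\big((z+z^{-1})-(y+y^{-1})\big)$, this is ordinary Lagrange
interpolation for $z^{-n}P(z)$, a polynomial in $z+z^{-1}$ of degree at most
$n$.
\end{proof}

\section{A single $q$-integral transformation}\label{secone}

In this section $r=1$, and we write $J$, $N$, $\Phi$ for $J_1$, $N_1$,
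$\Phi_1$. For $k=1,2$, let $S_k$ denote the substitution
$(v_0,v_k)\mapsto(qv_0,v_k/q)$, which preserves \eqref{bal}.

\begin{Lemma}[A three-term relation]\label{three}
At a generic balanced point,
\[
\Phi=\alpha_1\,S_1\Phi+\alpha_2\,S_2\Phi,
\]
where
\begin{equation}\label{alpha}
\alpha_1=qu_0v_0\,\frac{v_3(v_2-qv_0)}{v_1(v_2-v_1)}\,
(1-v_0v_2)\Big(1-\frac q{v_1v_3}\Big)
\prod_{k=0}^3\frac{1-u_kv_1/q}{1-u_kv_0}
\end{equation}
and $\alpha_2$ is obtained from $\alpha_1$ by interchanging $v_1$ and $v_2$.
\end{Lemma}

\begin{proof}
Let $y=(y_0,y_1,y_2,y_3)=(v_0,v_1/q,v_2/q,v_3)$, so that
$\prod_ku_ky_k=1$. The polynomial
\[
Q(z)=\prod_{k=0}^3(1-u_kz)(1-y_kz)-\prod_{k=0}^3(1-z/u_k)(1-z/y_k)
\]
then satisfies $Q(0)=0$ and $z^8Q(1/z)=-Q(z)$. Hence $Q(z)=z(1-z^2)P(z)$,
where $P$ is a polynomial with $z^4P(1/z)=P(z)$. The function
\[
G(z)=\prod_{k=0}^3\frac{(z/u_k,z/y_k)_\infty}{(u_kz,y_kz)_\infty}
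\]
vanishes at $u_0$ and $v_0$, and $G(qz)-G(z)=zP(z)w(z;u,y)$. Thus, by
\eqref{tele},
\[
\int_{u_0}^{v_0}P(z)\,w(z;u,y)\,d_qz=0.
\]
We expand $P$ by Lemma~\ref{lag} at the nodes $y_0,y_1,y_2$, where the second
product in $Q$ vanishes. With $i$ and $j$ running over $\{0,1,2\}$, this
gives
\[
P(z)=y_0y_1y_2\sum_i\kappa_i\prod_{j\ne i}\frac{[y_j,z]}{y_j},\qquad
\kappa_i=\frac{(1-y_iy_3)\prod_{k=0}^3(1-u_ky_i)}
{y_i^2\prod_{j\ne i}(y_j-y_i)}.
\]
By \eqref{shift}, we conclude that
$\kappa_0J+\kappa_1S_1J+\kappa_2S_2J=0$. It remains to multiply by
$N/\kappa_0$ and to insert
\[
\frac{\kappa_1}{\kappa_0}=qv_0^2\,\frac{v_3(v_2-qv_0)}{v_1(v_2-v_1)}\,
\frac{1-q/v_1v_3}{1-v_0v_3}\prod_{k=0}^3\frac{1-u_kv_1/q}{1-u_kv_0}
\]
and, from \eqref{theta},
\[
\frac N{S_1N}=-\frac{u_0}{v_0}(1-v_0v_2)(1-v_0v_3),
\]
together with the same formulas with the indices $1$ and $2$ interchanged.
\end{proof}

The next result is Bailey's four-term transformation, in its $q$-integral
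form (cf.\ \cite[Eq.~(2.12.10)]{gr}).

\begin{Proposition}\label{one}
At a generic balanced point, $\Phi(u;v)=\Phi(\eps u;v/\eps)$.
\end{Proposition}

\begin{proof}
For $p=(\eps,u,v)$, let $D(p)=\Phi(u;v)-\Phi(\eps u;v/\eps)$. By \eqref{bal},
$\tau$ interchanges $v_0v_2$ and $q/v_1v_3$. The rest of \eqref{alpha}
depends only on the products $u_jv_k$ and the quotients $v_j/v_k$. Thus
$\tau$ fixes $\alpha_1$, and likewise $\alpha_2$. Since it commutes with
$S_1$ and $S_2$, Lemma~\ref{three} gives
\begin{equation}\label{drec}
D(p)=\alpha_1(p)D(S_1p)+\alpha_2(p)D(S_2p).
\end{equation}

Let $p_s$ be obtained from $p$ by the scaling
\[
(u_0,u_1,v_0,v_1)\mapsto(su_0,\,u_1/s,\,sv_0,\,v_1/s).
\]
This commutes with $\tau$, $S_1$, $S_2$ and preserves \eqref{bal}, and $p_s$
is generic for all but countably many $s$. Replacing $z$ by $sz$ in the
integral, we find that the value of $\Phi$ at $p_s$ is
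\begin{multline*}
\frac{(u_0u_1,v_0v_1,su_0u_2,su_0u_3,sv_0v_2,sv_0v_3)_\infty}
{\vartheta(u_0,v_0)}
\int_{u_0}^{v_0}\frac{(qz/u_0,qz/v_0)_\infty}{(u_1z,v_1z)_\infty}\\
\times(1-s^2z^2)\,
\frac{(qs^2z/u_1,qs^2z/v_1)_\infty}{(s^2u_0z,s^2v_0z)_\infty}
\prod_{k=2}^3\frac{(qsz/u_k,qsz/v_k)_\infty}{(su_kz,sv_kz)_\infty}\;d_qz.
\end{multline*}
This is meromorphic for $s\in\mathbb C$ and holomorphic at $s=0$. By
\eqref{aagl}, its value at $s=0$ is
\[
(1-q)\frac{(q,u_0u_1v_0v_1)_\infty}{(u_0v_1,u_1v_0)_\infty},
\]
which is fixed by $\tau$. Hence, for small $s$,
\[
D(p_s)=\sum_{n=0}^\infty D_n(p)s^n,\qquad D_0(p)=0.
\]
Moreover, we read off from \eqref{alpha}, using $\prod_ku_kv_k=q^2$, that
\[
\alpha_1(p_s)=\frac{1-u_0v_1/q}{1-u_1v_0}+O(s),\qquad \alpha_2(p_s)=O(s).
\]

Let $n\ge1$, and suppose that $D_0,\dots,D_{n-1}$ vanish at all generic
points. Applying \eqref{drec} at $p_s$ and taking the coefficient of $s^n$,
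we get
\begin{equation}\label{first}
(1-u_1v_0)D_n(p)=(1-u_0v_1/q)D_n(S_1p).
\end{equation}
Since $J$ and $N$ both change sign when $u$ and $v$ are interchanged, $D$ and
$D_n$ are invariant under $(\eps,u,v)\mapsto(1/\eps,v,u)$. So \eqref{first}
also holds with $u$ and $v$ interchanged, and with $S_1$ replaced by
$S'\colon(u_0,u_1)\mapsto(qu_0,u_1/q)$. At the point $S_1p$, this reads
\[
(1-u_0v_1/q)D_n(S_1p)=(1-u_1v_0)D_n(S'S_1p).
\]
But $S'S_1p=p_q$, and $D_n(p_q)=q^nD_n(p)$ because $(p_q)_s=p_{qs}$.
Therefore
\[
D_n(p)=q^nD_n(p),
\]
that is, $D_n(p)=0$. By induction, the meromorphic function
$s\mapsto D(p_s)$ vanishes identically, and we may put $s=1$.
\end{proof}

\section{The multiple $q$-integral transformation}\label{secmult}

We can now prove the result of Rosengren and Schlosser \cite[Th.~3.1]{rs}. As
usual, the parameters are non-zero complex numbers for which no denominator
vanishes.

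\begin{Theorem}\label{main}
Assume that $a^3q^{3-r}=bc_id_ie_ix_ifgh$ and $\lambda=a^2q/c_id_ie_ix_i$ for
$1\le i\le r$. Then
\begin{multline}\label{maingl}
\int_{ax_1}^{b}\dots\int_{ax_r}^{b}
\prod_{1\le i<j\le r}(t_i-t_j)(1-t_it_j/a)
\prod_{i=1}^r(1-t_i^2/a)\frac{(qt_i/ax_i,qt_i/b)_{\infty}}
{(t_ix_i,bt_i/a)_{\infty}}\\
\times\prod_{i=1}^r
\frac{(qt_i/c_i,qt_i/d_i,qt_i/e_i,qt_i/f,qt_i/g,qt_i/h)_{\infty}}
{(c_it_i/a,d_it_i/a,e_it_i/a,ft_i/a,gt_i/a,ht_i/a)_{\infty}}\;
d_qt_r\dots d_qt_1\\
=\left(\frac a\lambda\right)^{\binom{r+1}2}
\prod_{i=1}^r\frac
{(b/ax_i,ax_iq/b,\lambda c_ix_i/a,\lambda d_ix_i/a,\lambda e_ix_i/a)_\infty}
{(b/\lambda x_i,\lambda x_iq/b,c_ix_i,d_ix_i,e_ix_i)_\infty}\\\times
\prod_{i=1}^r\frac
{(bfq^{i-1}/\lambda,bgq^{i-1}/\lambda,bhq^{i-1}/\lambda)_\infty}
{(bfq^{i-1}/a,bgq^{i-1}/a, bhq^{i-1}/a)_\infty}\\\times
\int_{\lambda x_1}^{b}\dots\int_{\lambda x_r}^{b}
\prod_{1\le i<j\le r}(t_i-t_j)(1-t_it_j/\lambda)
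\prod_{i=1}^r(1-t_i^2/\lambda)\frac{(qt_i/\lambda x_i,qt_i/b)_{\infty}}
{(t_ix_i,bt_i/\lambda)_{\infty}}\\
\times\prod_{i=1}^r
\frac{(aqt_i/c_i\lambda,aqt_i/d_i\lambda,aqt_i/e_i\lambda,qt_i/f,
qt_i/g,qt_i/h)_{\infty}}
{(c_it_i/a,d_it_i/a,e_it_i/a,ft_i/\lambda,
gt_i/\lambda,ht_i/\lambda)_{\infty}}\;d_qt_r\dots d_qt_1.
\end{multline}
\end{Theorem}

\begin{proof}
We first prove \eqref{goal} at generic balanced points, by induction on $r$.
The case $r=1$ is Proposition~\ref{one}. For $r\ge2$, apply Lemma~\ref{lag}
to
\[
P(z)=\prod_{m=0}^{r-2}(1-q^mv_1z)(1-z/q^mv_1)=(v_1z,q^{2-r}z/v_1)_{r-1},
\]
with nodes $z_1,\dots,z_r$ and with $z=v_0$. Clearing denominators gives the
polynomial identity
\[
P(v_0)\,\Delta(z_1,\dots,z_r)=\sum_{i=1}^r(-1)^{i-1}P(z_i)\,
\Delta(z_1,\dots,\widehat{z_i},\dots,z_r)\prod_{j\ne i}[v_0,z_j],
\]
where the hat indicates omission. We integrate it against
$\prod_jw(z_j;u^{(j)},v)$. By \eqref{shift}, the factors $P(z_i)$ and
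$[v_0,z_j]/v_0$ merely change $v$ into
\[
v'=(v_0,q^{r-1}v_1,v_2,v_3)\qquad\text{and}\qquad v''=(qv_0,v_1,v_2,v_3),
\]
respectively. Writing $U_i$ for $U$ with $u^{(i)}$ omitted, we thus have
\[
P(v_0)J_r(U;v)=v_0^{r-1}\sum_{i=1}^r(-1)^{i-1}
J_1(u^{(i)};v')\,J_{r-1}(U_i;v'').
\]
For each $i$, the definition of $N_r$ and \eqref{theta} give
\[
\frac{N_r(U;v)}{(v_0v_1)_{r-1}}=q^{-\binom{r-1}2}
N_1(u^{(i)};v')\,N_{r-1}(U_i;v'')\prod_{j\ne i}\big({-u_0^{(j)}}\big),
\]
and multiplying by this we obtain
\begin{multline}\label{rrec}
q^{\binom{r-1}2}(q^{2-r}v_0/v_1)_{r-1}\,\Phi_r(U;v)\\
=\sum_{i=1}^r(-1)^{r-i}\,\Phi_1(u^{(i)};v')\,\Phi_{r-1}(U_i;v'')
\prod_{j\ne i}u_0^{(j)}v_0.
\end{multline}
The coefficients in \eqref{rrec} involve only $v_0/v_1$ and the products
$u_0^{(j)}v_0$, so they are fixed by $\tau$. The points $(\eps,u^{(i)},v')$
and $(\eps,U_i,v'')$ are generic and balanced, in dimensions $1$ and $r-1$.
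By the induction hypothesis, the factors $\Phi_1$ and $\Phi_{r-1}$ are
therefore fixed by $\tau$ as well. This proves \eqref{goal}.

It remains to change notation. Choose square roots of $a$ and $\lambda$, and
put
\[
\eps=\frac{\sqrt\lambda}{\sqrt a},\qquad
u^{(i)}=\frac{(ax_i,c_i,d_i,e_i)}{\sqrt a},\qquad
v=\frac{(b,f,g,h)}{\sqrt a}.
\]
The hypotheses of the theorem then become \eqref{bal}. Let $L$ be the
left-hand side of \eqref{maingl}. Substituting $t_i=\sqrt a\,z_i$ and using
$\vartheta(u_0^{(i)},v_0)=-\sqrt a\,x_i\,(b/ax_i,ax_iq/b)_\infty$, we get
\[
\Phi_r(U;v)=\frac{b^{\binom r2}L}{a^{\binom{r+1}2}}
\prod_{i=1}^r
\frac{(c_ix_i,d_ix_i,e_ix_i,bfq^{i-1}/a,bgq^{i-1}/a,bhq^{i-1}/a)_\infty}
{-x_i\,(b/ax_i,ax_iq/b)_\infty}.
\]
Applying $\tau$ amounts to replacing $(a,c_i,d_i,e_i)$ by
$(\lambda,\lambda c_i/a,\lambda d_i/a,\lambda e_i/a)$, which turns $L$ into
the integral on the right-hand side of \eqref{maingl}. Hence \eqref{goal} is
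precisely \eqref{maingl} for generic parameters, and the general case follows
by continuity.
\end{proof}

\begin{Remark}
Writing out the $q$-integrals in \eqref{maingl} as sums gives the $C_r$
nonterminating ${}_{10}\phi_9$ transformation of \cite[Cor.~4.1]{rs}, with
$2^r$ multiple series on each side.
\end{Remark}

\end{document}
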